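\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}
\title{Sticking, locking and total reversal in nonlinear Parrondo games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify transport for random and periodic combinations of nonlinear Parrondo maps, and express the transport coefficients through periodic orbits. Two smoothly conjugate games with current $-1$ can have current $+1$ under every random mixture.
\end{abstract}

\section{Introduction}

Switching between two dynamics can create a current that neither of them carries, and this is how ratchets work \cite{Rei}. Parrondo's games \cite{HA} reduce the effect to coin tossing: two losing games, played in random or periodic order, can win. Artuso, Cavallasca and Cristadoro \cite{ACC} realized the games as piecewise linear maps of the line, and obtained the current $v$ and the diffusion coefficient $D$ from a dynamical zeta function. Their maps reproduce finite Markov chains, for which transport is normal \cite{EL1} and $|v|<1$. They left open the case of nonlinear maps, and in particular the effect of sticking.

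We solve this problem for a class that contains the linear and the Pomeau--Manneville maps, with any modulus and any periodic or random schedule. Two exponents, computed from the orbits that always win or always lose, determine the transport regime (Theorem \ref{phase}). Whenever the regime has a drift $|v|<1$ with Gaussian or stable fluctuations, the remaining periodic orbits give $v$ with exponentially small error, and they give $D$ in the diffusive case (Theorem \ref{cyc}).

The paradox then becomes as strong as it can be. For coin-tossing games, Ethier and Lee \cite{EL2} showed that mixtures of fair games have currents approaching $1$ as the modulus tends to infinity and the mixing probability tends to zero. With nonlinear maps we keep the modulus equal to $3$ and obtain the following.
\begin{itemize}
\item Each game alone can be a sequence of independent tosses of an arbitrarily bad coin, while their mixture, with any prescribed probability, has current arbitrarily close to $1$. The same two games, played as $\A\A\B\,\A\A\B\cdots$, lose only finitely many rounds (Theorem \ref{coin}).
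\item Two smoothly conjugate and arbitrarily close games with current $-1$ can have current exactly $+1$ under every random mixture (Theorem \ref{total}). Corollary \ref{crit} characterizes all pairs in our class that reverse from $-1$ to $+1$.
\end{itemize}

Several ingredients have a history. Transport and limit laws for a single intermittent map are treated in \cite{AC,Gou,Tha}, and the use of induced zeta functions in \cite{Iso}. For random compositions of maps with a common neutral point, the least sticky map sets the exponent \cite{BBD}. The exponent $1/2$ at a point that is neutral only on average is the signature of on--off intermittency \cite{HPH,GH}. It has been linked to anomalous diffusion in \cite{SK}, and limit laws for it were proved in \cite{HY,NNTY} for maps that are linear near that point. That switching can change the stability of a common fixed point is known as the dynamical Parrondo paradox \cite{GHR}.

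Closest to Theorem \ref{total} is the recent preprint \cite{Rev}. It reverses the physical measure of intermittent interval maps by random composition, and obtains an almost sure exponent for occupation counts. Its examples use critical branches, with different maps escaping faster from the two neutral points. Our maps have no critical points, and our two games produce identical sequences of outcomes when played alone.

Section 2 introduces the maps and states the classification. Section 3 studies streaks of wins or losses, and section 4 builds an induced transfer operator. Section 5 proves the classification and the periodic orbit formulas, section 6 applies them to the paradox, and section 7 concludes.

\section{Nonlinear Parrondo mappings}

Fix a modulus $M\ge1$. A game $g\in\{\A,\B\}$ is a map of the line. For $j\in\mathbb Z$ and $x\in[0,1)$ it has the form
\begin{equation}
F_g(j+x)=\begin{cases} j+1+f^+_{g,j}(x), & x<p_{g,j}\quad\text{(win)},\\
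j-1+f^-_{g,j}(x), & x\ge p_{g,j}\quad\text{(loss)}.\end{cases}
\end{equation}
The \emph{cuts} $p_{g,j}\in(0,1)$ and the branches depend only on $j \bmod M$. Each branch extends to an increasing $C^1$ diffeomorphism of its closed domain onto $[0,1]$. The capital is the integer part of the position.

We use the odds $y=x/(1-x)$ and the log-odds $u=\log y$, and write $\hat f$ for a map $f$ expressed in the coordinate $u$. A winning branch $f:[0,p]\to[0,1]$ is \emph{regular} if it is $C^2$ on $(0,p]$ and, for some $b,\alpha>0$,
\begin{equation}\label{reg}
\hat f'>1,\qquad \hat f''(u)\sim b\alpha^2e^{\alpha u}\quad(u\to-\infty).
\end{equation}
We call $a=f'(0)$ its \emph{multiplier} and $\alpha$ its \emph{order}. Integration gives
\begin{equation}\label{delta}
\hat f(u)=u+\log a+\delta(u),\qquad \delta>0 \text{ increasing},\qquad \delta(u)\sim be^{\alpha u}.
\end{equation}
For a losing branch the same definitions are applied to $1-f(1-x)$. All branches are assumed regular from now on.

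The linear branch $x/p$ of \cite{ACC} is regular, with $\alpha=1$. So is the intermittent branch $x+cx^{1+\alpha}$ for any $c,\alpha>0$. Indeed, for this branch
\[
\hat f(u)-u=\log(1+cx^\alpha)-\log\bigl(1-cx^{1+\alpha}/(1-x)\bigr)
\]
is increasing and has the required asymptotics. Multipliers smaller than $1$ are allowed.

A \emph{schedule} is a sequence $\gamma_t\in[0,1]$ with some period $P$. At time $t$ we apply $F_\A$ with probability $\gamma_t$ and $F_\B$ otherwise, independently of everything else. This includes single games, random mixtures and periodic patterns. The position after $n$ rounds is $X_n$, with $X_0$ uniform on $[0,1)$. If $L_n$ of these rounds are lost, then $\lfloor X_n\rfloor=n-2L_n$. For linear branches and constant $\gamma$, the capital has the same law as under the averaged map of \cite{ACC}.

The \emph{state} is the pair (capital mod $M$, time mod $P$). It lies in the subgroup $I$ of $\mathbb Z_M\times\mathbb Z_P$ generated by $e_\pm=(\pm1,1)$. A coset $O$ of the cyclic group generated by $e_+$ is a \emph{winning running orbit}: it is followed forever by the point $x=0$. Losing running orbits are defined with $e_-$ and $x=1$. All running orbits have length $m=\mathrm{lcm}(M,P)$.

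At each state $i\in O$ the schedule selects a random branch of the sign of $O$, with multiplier $a_i$. Put
\[
\chi_O=\frac1m\sum_{i\in O}\E\log a_i,\qquad V_O=\frac1m\sum_{i\in O}\mathrm{Var}(\log a_i).
\]
Let $\alpha_O$ be the smallest order among the branches selected along $O$ with positive probability. Define
\begin{equation}\label{nu}
\nu_O=\begin{cases}\infty,&\chi_O>0,\\ 1/\alpha_O,&\chi_O=0,\ V_O=0,\\ 1/2,&\chi_O=0,\ V_O>0,\\ 0,&\chi_O<0.\end{cases}
\end{equation}
The \emph{streak exponents} $\nu_+$ and $\nu_-$ are the minima of $\nu_O$ over the winning and over the losing running orbits. Reflection of the line exchanges them.

\begin{theorem}\label{phase}
Assume, without loss of generality, that $\nu_+\le\nu_-$.

(i) If $\nu_+>1$, then $X_n/n\to v$ almost surely, for a constant $|v|<1$. Moreover $(X_n-vn)/B_n$ converges to a nondegenerate law:
\begin{itemize}
\item for $\nu_+>2$, $B_n=\sqrt n$, the law is Gaussian with variance $2D>0$, and $\mathrm{Var}\,X_n\sim2Dn$;
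\item for $\nu_+=2$, $B_n=\sqrt{n\log n}$ and the law is Gaussian;
\item for $\nu_+<2$, $B_n=n^{1/\nu_+}$ and the law is stable of index $\nu_+$.
\end{itemize}

(ii) If $\nu_+\le1$ and $\nu_+<\nu_-$, then $X_n/n\to1$ almost surely. If $\nu_+=0$, almost surely only finitely many rounds are lost. If $\nu_+>0$, then almost surely
\[
\frac{\log L_n}{\log n}\to\frac{\nu_+}{\min(1,\nu_-)} .
\]

(iii) If $\nu_+=\nu_-=\nu\in(0,1]$, then $X_n/n$ converges in law to $2U-1$. Here $U\in[0,1]$ is determined by
\begin{equation}\label{lamp}
\E\frac1{1+sU}=\frac{c_+(1+s)^{\nu-1}+c_-}{c_+(1+s)^\nu+c_-}\qquad(|s|<1),
\end{equation}
with the positive constants $c_\pm$ of Lemma \ref{tails}.

(iv) If $\nu_+=\nu_-=0$, the player eventually wins every round or eventually loses every round, and both events have positive probability.
\end{theorem}

In (iii), $U$ has Lamperti's law \cite{Lam} for $\nu<1$ and is constant for $\nu=1$. Its mean is $c_+/(c_++c_-)<1$. Hence, with no ordering assumed,
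\begin{equation}\label{iff}
X_n/n\to1\text{ almost surely}\iff \nu_+\le1\text{ and }\nu_+<\nu_-.
\end{equation}

Below, $c,C>0$ and $\theta\in(0,1)$ denote constants that may change from line to line. We write $\eta$ for the minimum of $1$ and the orders of all branches.

\section{Sticking at the running orbits}

We first show that $\nu_O$ governs the length of a streak. The statement for losing streaks follows by reflection.

\begin{lemma}\label{streak}
Start at a state of a winning running orbit $O$, with $x$ having a continuous positive density $\rho$ on $[0,1]$. Let $T$ be the index of the first lost round. If $\chi_O>0$, then $\Pb(T>n)=O(\theta^n)$. If $\chi_O<0$, then $\Pb(T=\infty)>0$. If $\chi_O=0$, then $\Pb(T>n)\sim c\,n^{-\nu_O}$ with $c>0$.
\end{lemma}

\begin{proof}
Drop the subscript $O$. Let $S_n$ be the sum of the logarithms of the first $n$ multipliers selected along $O$. It is defined for all $n$, and its increments are bounded, independent and periodically distributed. By \eqref{delta}, while the streak lasts,
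\begin{equation}\label{walk}
u_n=u_0+S_n+\delta_1+\dots+\delta_n,\qquad 0<\delta_k\le Ce^{\eta u_{k-1}} .
\end{equation}
Round $n$ is won if $u_{n-1}$ is sufficiently negative, and it can be won only if $u_{n-1}\le C$. Also $\Pb(|u_0|>r)\le Ce^{-r}$.

\emph{Case $\chi>0$.} The event $T>n$ implies $u_0+S_{n-1}\le C$. By Hoeffding's inequality this has exponentially small probability.

\emph{Case $\chi<0$.} For some $C_1$, with positive probability $S_n\le C_1-|\chi|n/2$ for all $n$. On this event, if $u_0$ is sufficiently negative, induction in \eqref{walk} shows that $\sum_k\delta_k\le1$ and that every round is won.

\emph{Case $\chi=V=0$.} Now $S_n$ is deterministic and periodic. The quantity $Y_n=e^{-\alpha(u_n-S_n)}$ decreases along the streak. Let $d_k=\alpha be^{\alpha S_{k-1}}$ if the $k$th selected branch has order $\alpha$ and coefficient $b$, and let $d_k=0$ otherwise. The $d_k$ are bounded, independent and periodically distributed, with average mean $\bar d>0$.

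Fix $\varepsilon>0$. By \eqref{delta} there is $Y_*$ such that, when $Y_{k-1}\ge Y_*$, round $k$ is won and $|Y_{k-1}-Y_k-d_k|\le\varepsilon$. Once $Y_k<Y_*$, the subsequent $\delta$'s are bounded below, so the streak ends within a bounded number of rounds. Thus, for large $n$ and outside an event of exponentially small probability,
\[
Y_0>(\bar d+3\varepsilon)n\ \Longrightarrow\ T>n\ \Longrightarrow\ Y_0>(\bar d-3\varepsilon)n .
\]
Since $\Pb(Y_0>r)\sim\rho(0)r^{-1/\alpha}$, we obtain $\Pb(T>n)\sim\rho(0)(\bar dn)^{-1/\alpha}$.

\emph{Case $\chi=0$, $V>0$.} We use the martingale and Tauberian method of Novikov \cite{Nov}. Put $Z_n=S_n-\E S_n$, and note that $\E S_n$ is bounded. By \eqref{walk},
\[
N_n=C+|u_0|-Z_{n\wedge T}
\]
is a nonnegative martingale for a suitable $C$. It converges and $Z_n$ does not, so $T<\infty$ almost surely. By Fatou's lemma, $Z_T$ is integrable and $\E Z_T\ge0$.

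Let $K_n(s)=\log\E e^{sZ_n}\ge0$. By periodicity, $K_n(s)=n\bar K(s)+O(s^2)$ uniformly in $n$, with $\bar K(s)\sim Vs^2/2$. For $0<s<1/2$, the martingale $e^{sZ_n-K_n(s)}$ stopped at $T$ is dominated by $Ce^{|u_0|/2}$. Optional stopping and dominated convergence give
\[
\frac{1-\E e^{-K_T(s)}}s=\E\Bigl[e^{-K_T(s)}\,\frac{e^{sZ_T}-1}s\Bigr]\longrightarrow\E Z_T\qquad(s\downarrow0).
\]
If $\E Z_T>0$, it follows that $1-\E e^{-tT}\sim\E Z_T\sqrt{2t/V}$ as $t\downarrow0$. Karamata's Tauberian theorem \cite[XIII.5]{Fel} then yields
\[
\Pb(T>n)\sim\E Z_T\,\sqrt{2/(\pi Vn)} .
\]

It remains to exclude $\E Z_T=0$. Put $r_k=-u_{km}$ and $G(r)=r+e^{-\eta r/2}$. If $r_k\ge r_*$, with $r_*$ large, the next $m$ rounds are won. By \eqref{walk}, the conditional mean of $G(r_{k+1})-G(r_k)$ is then at least
\[
-Ce^{-\eta r_k}+\bigl(\E e^{\eta S_m/2}-1\bigr)e^{-\eta r_k/2}\ge0 ,
\]
because $S_m$ is centred and not constant. Start with $r_0\in[r_*+1,r_*+2]$, which has positive probability, and stop when $r_k$ leaves $[r_*,r]$. Optional stopping shows that the exit is above $r$ with probability at least $c/r$. On that event, $-Z_{km}\ge r-r_*-2$ at the exit time. Hence $\Pb(\sup_nN_n\ge r)\ge c/r$ for large $r$. But $\E Z_T=0$ would make $N_n$ uniformly integrable, and Doob's inequality would give $r\,\Pb(\sup_nN_n\ge r)\to0$.
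\end{proof}

\section{The induced transfer operator}

Cut the record of play after every loss that immediately follows a win. Each resulting \emph{block} consists of $n^--1$ losses, then $n^+$ wins, then one loss, with $n^\pm\ge1$. A block also records its initial state and the games used. A \emph{word} is a sequence of blocks with matching states.

A word $w$ has an initial state $i_w$, a duration $n_w$ and a gain $\sigma_w$. For one block, $n_w=n^++n^-$ and $\sigma_w=n^+-n^-$. Let $\pi_w$ be the probability of the games recorded in $w$, and discard words with $\pi_w=0$. Let $\Psi_w:[0,1]\to[0,1]$ be the composition of inverse branches that sends the final value of $x$ to the initial one. A block shifts the state by $n^+e_++n^-e_-$, so any two states are joined by a single block.

\begin{lemma}\label{dist}
For every word $w$ of $k\ge1$ blocks,
\[
\Psi_w'\le C\theta^k,\qquad|\log\Psi_w'(x)-\log\Psi_w'(x')|\le C|x-x'|^\eta .
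\]
\end{lemma}

\begin{proof}
There is a constant $K$ such that every inverse branch $\psi$ satisfies
\begin{equation}\label{tele}
0<\hat\psi'<1,\qquad|(\log\hat\psi')'|\le K(1-\hat\psi')\quad\text{on }\mathbb R .
\end{equation}
Indeed, for a winning branch both sides of the last inequality are of order $e^{\alpha u}$ at $-\infty$. At $+\infty$, smoothness at the cut gives $\hat\psi'\to0$ and $(\log\hat\psi')'\to-1$. Losing branches are symmetric.

Property \eqref{tele} passes to compositions with the same $K$, since
\[
(1-\hat\psi_1'\circ\hat\psi_2)\,\hat\psi_2'+(1-\hat\psi_2')=1-(\hat\psi_1\circ\hat\psi_2)' .
\]
For any composition $\Psi$ we have $\Psi'(x)=\hat\Psi'(u)\,\Psi(x)(1-\Psi(x))/(x(1-x))$. Therefore
\begin{equation}\label{koebe}
|(\log\Psi')'(x)|\le\frac{K+2}{x(1-x)} .
\end{equation}
For a single winning branch, the same formula and \eqref{reg} give $(\log\psi')'=O(x^{\alpha-1}+1)$. So $\log\psi'$ is $\eta$-H\"older for every branch.

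A word ends with a win and a loss, so $\Psi_w=\Psi\circ\psi^+\circ\psi^-$. The finitely many maps $\psi^+\circ\psi^-$ send $[0,1]$ into a compact set $J\subset(0,1)$. Their slopes in the coordinate $u$ are below $1$ and vanish at $\pm\infty$, so they are at most some $\theta<1$. Hence $\hat\Psi'\le\theta^{k-1}$, and $\Psi'\le C\theta^{k-1}$ on $J$. Together with \eqref{koebe} on $J$, this proves both bounds.
\end{proof}

For the rest of this section assume $\nu_\pm>0$. By Lemma \ref{streak}, every block is then completed almost surely. A density on $I\times[0,1]$ evolves over one block by
\begin{equation}
(\Lop\rho)(j,x)=\sum_{w\text{ ending at }j}\pi_w\Psi_w'(x)\,\rho(i_w,\Psi_w(x)),
\end{equation}
and $\Lop$ preserves integrals. Let $\|\cdot\|$ be the $\eta$-H\"older norm. Lemma \ref{dist} gives
\[
\|\Lop^k\rho\|\le C\theta^k\|\rho\|+C\sup|\rho| .
\]
If $\rho\ge0$ is continuous and nonzero, then $\Lop^k\rho$ is positive everywhere for large $k$. This holds because the intervals $\Psi_w[0,1]$ shrink and all states are joined. The standard spectral argument for Gibbs--Markov systems \cite{AD} therefore gives a H\"older probability density $h>0$ with
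\begin{equation}\label{gap}
\Bigl\|\Lop^k\rho-h\int\rho\Bigr\|\le C\theta^k\|\rho\| .
\end{equation}

Let $\mu$ be the law of the stationary block sequence $w_1,w_2,\dots$ obtained by starting from $h$, and let $\langle\cdot\rangle$ denote its expectation. Our initial density $\rho_0$ satisfies $\rho_0\le Ch$. Almost sure statements and upper bounds on probabilities thus pass from $\mu$ to the actual game. We need two consequences of \eqref{gap}.

First, by Lemma \ref{dist} the conditional density after any word has bounded norm. Hence
\begin{equation}\label{mix}
\text{given any initial word, the density $r$ blocks later is }h\,(1+O(\theta^r)).
\end{equation}

Second, insert a complex weight $\omega_w$ with $|\omega_w|\le1$ in each term of $\Lop$, and put $\epsilon=\langle|1-\omega|\rangle$. The new operator satisfies $\|\Lop_\omega-\Lop\|\le C\epsilon$, again by Lemma \ref{dist}. For small $\epsilon$, perturbation of the simple eigenvalue $1$ gives
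\begin{equation}\label{pert}
\Lop_\omega^k\rho_0=\lambda(\omega)^k\,(h+O(\epsilon))+O(\theta^k),\qquad\lambda(\omega)=\langle\omega\rangle+O(\epsilon^2).
\end{equation}

\begin{lemma}\label{tails}
If $\nu_\pm<\infty$, then $\mu(n^\pm>r)\sim c_\pm r^{-\nu_\pm}$ with $c_\pm>0$. If $\nu_\pm=\infty$, the tail is exponentially small. In all cases
\begin{equation}\label{joint}
\mu(n^+>r,\ n^->r')\le C\mu(n^+>r)\,\mu(n^->r').
\end{equation}
\end{lemma}

\begin{proof}
For $n^-$, apply Lemma \ref{streak} to $h$ at each state and sum.

For $n^+$, let $h_l$ be the density after $l$ rounds, restricted to the event that all of them are lost. Let $p_{\min}$ and $p_{\max}$ be the extreme cuts. An inverse losing branch maps $[0,p_{\max}]$ into a compact subset of $(0,1)$. By \eqref{koebe}, for $x\le p_{\max}$,
\[
h_l(j,x)\le C\int_0^{p_{\min}}h_l(j,x')\,dx'\le C\mu(n^-=l+1).
\]
So $H=\sum_lh_l$ is continuous on $I\times[0,p_{\max}]$, and $H\ge h>0$. The probability $\mu(n^+\ge r)$ is the $H$-measure of winning the first $r$ rounds, and points beyond $p_{\max}$ do not contribute to it. Lemma \ref{streak} now gives the tail. The bound $h_l\le C\mu(n^-=l+1)H$ on $[0,p_{\max}]$ gives \eqref{joint}.
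\end{proof}

\section{Transport coefficients and cycle expansions}

\begin{proof}[Proof of Theorem \ref{phase}]
Let $k(n)$ be the number of blocks completed by time $n$. Let $N_k^\pm$ be the sum of $n^\pm$ over the first $k$ blocks.

\emph{Part (i).} The ergodic theorem gives $k(n)/n\to1/\langle n_w\rangle$ and $X_n/n\to v$, where
\begin{equation}\label{vblock}
v=\frac{\langle n^+\rangle-\langle n^-\rangle}{\langle n^+\rangle+\langle n^-\rangle}\in(-1,1).
\end{equation}
Put $\tau_j=\sigma_{w_j}-vn_{w_j}$. This variable is centred and unbounded, and
\begin{equation}\label{rest}
\Bigl|X_n-vn-\sum_{j\le k(n)}\tau_j\Bigr|\le1+2n_{w_{k(n)+1}} .
\end{equation}

Let $F$ be any centred function of one block. Put $F_j=F(w_j)$ and $G_j=\sum_{l>j}\langle F_l\mid w_1,\dots,w_j\rangle$. By \eqref{mix}, $|G_j|\le C\langle|F|\rangle$, and the variables $F_j+G_j-G_{j-1}$ are martingale differences. Doob's inequality gives
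\begin{equation}\label{doob}
\Bigl\langle\max_{k\le N}(F_1+\dots+F_k)^2\Bigr\rangle\le CN\langle F^2\rangle .
\end{equation}

Suppose $\nu_+>2$. A stationary sequence with finite variance and the exponential mixing property \eqref{mix} satisfies the central limit theorem \cite{Bil}. The limiting variance is
\[
\Sigma^2=\langle\tau_1^2\rangle+2\sum_{j\ge2}\langle\tau_1\tau_j\rangle .
\]
By \eqref{gap}, the theorem also holds starting from $\rho_0$. The martingale differences differ from $\tau_j$ by a bounded amount, so $\Sigma^2\ge\langle(|\tau_1|-C)_+^2\rangle>0$.

Suppose instead $1<\nu_+\le2$. We have $\tau_1=(1-v)n^+-(1+v)n^-$. By Lemma \ref{tails}, $r^{\nu_+}\mu(\pm\tau_1>r)$ converge, and the limit for the upper tail is positive. So independent copies of $\tau_1$, normalized by $B_k$, obey the stated limit theorem \cite[XVII.5]{Fel}. Use \eqref{pert} with $\omega=e^{it\tau_1/B_k}$. Since $k\epsilon^2=O(k/B_k^2)\to0$, the characteristic function of our sum has the same limit as for independent copies.

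In both cases we must replace $k$ by $k(n)$. Consider a window of $\varepsilon n$ blocks centred at $n/\langle n_w\rangle$. It contains $k(n)+1$ with probability tending to $1$. For fixed $\varepsilon'\in(0,1)$, some block in the window is longer than $\varepsilon'B_n$ with probability $O(\varepsilon)$. Truncate $\tau_j$ to blocks of duration at most $B_n$. The truncated variable has mean $O(B_n/n)$ and second moment $O(B_n^2/n)$. By \eqref{doob}, the partial sums in the window oscillate by more than $\varepsilon'B_n$ with probability $O(\varepsilon)$. Letting $\varepsilon\to0$ and then $\varepsilon'\to0$ in \eqref{rest} gives the limit laws. For $\nu_+>2$,
\begin{equation}\label{Dblock}
2D=\Sigma^2/\langle n_w\rangle .
\end{equation}

For the variance we check that $(X_n-vn)^2/n$ is uniformly integrable. We have $\langle\max_{j\le n}n_{w_j}^2\rangle=o(n)$. Split $\tau_j$ into a centred bounded part and a remainder of arbitrarily small variance. By Burkholder's inequality, the maximal sum of the bounded part has fourth moment $O(n^2)$. The remainder is controlled by \eqref{doob}, and \eqref{rest} completes the argument.

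\emph{Part (ii) with $\nu_+>0$.} We claim that almost surely
\begin{equation}\label{growth}
\log N_k^\pm/\log k\to1/\min(1,\nu_\pm).
\end{equation}
For $0<s<\min(1,\nu_\pm)$, subadditivity of $r^s$ and the ergodic theorem give $(N_k^\pm)^s=O(k)$. This is the upper bound. The lower bound is trivial if $\nu_\pm\ge1$. Otherwise apply \eqref{mix} to blocks a fixed large distance apart. The probability that none of the first $k$ blocks has $n^\pm>k^{(1-\varepsilon)/\nu_\pm}$ is at most $\exp(-ck^\varepsilon)$. The Borel--Cantelli lemma proves \eqref{growth}.

For $k=k(n)$ we have $N_k^-\le L_n\le N_{k+1}^-$ and $N_k^++N_k^-\le n<N_{k+1}^++N_{k+1}^-$. This gives the stated exponent of $L_n$, which is less than $1$ unless $\nu_+=1$. If $\nu_+=1$, then $\langle n^+\rangle=\infty>\langle n^-\rangle$, and $L_n/n\to0$ by the ergodic theorem.

\emph{Part (iii).} We follow Lamperti's method \cite{Lam}. Put $W_n=n-L_n$ and, for real $|s|<1$,
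\[
Q_\varepsilon(s)=\varepsilon\sum_{n\ge0}e^{-\varepsilon n}\,\E e^{-\varepsilon sW_n}.
\]
Let $t=\varepsilon(1+s)$. A completed block contributes the factor $\omega=e^{-tn^+-\varepsilon n^-}$. Summing over the times within the current block gives the factor
\[
R=\frac{1-e^{-\varepsilon(n^--1)}}{1-e^{-\varepsilon}}+e^{-\varepsilon(n^--1)}\,\frac{1-e^{-t(n^++1)}}{1-e^{-t}} .
\]
Summing \eqref{pert} over $k$, we get $Q_\varepsilon(s)\sim\varepsilon\langle R\rangle/(1-\langle\omega\rangle)$ as $\varepsilon\to0$.

Put $\ell(\varepsilon)=\Gamma(1-\nu)\varepsilon^\nu$ for $\nu<1$, and $\ell(\varepsilon)=\varepsilon\log(1/\varepsilon)$ for $\nu=1$. Lemma \ref{tails} gives $\langle1-e^{-\varepsilon n^\pm}\rangle\sim c_\pm\ell(\varepsilon)$. By \eqref{joint}, the mixed terms are $O(\ell(\varepsilon)^2)$. Thus
\[
1-\langle\omega\rangle\sim\ell(\varepsilon)\bigl(c_+(1+s)^\nu+c_-\bigr),\qquad
\varepsilon\langle R\rangle\sim\ell(\varepsilon)\bigl(c_+(1+s)^{\nu-1}+c_-\bigr).
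\]
So $Q_\varepsilon$ converges to the right side of \eqref{lamp}, which we write as $\sum_km_k(-s)^k$.

The $Q_\varepsilon$ are analytic and locally uniformly bounded in the unit disc. By Vitali's theorem their Taylor coefficients converge:
\[
\varepsilon^{k+1}\sum_ne^{-\varepsilon n}\E W_n^k\to k!\,m_k .
\]
Since $\E W_n^k$ increases with $n$, Karamata's theorem gives $\E(W_n/n)^k\to m_k$. Convergence of moments on $[0,1]$ proves the claim.

\emph{The cases with $\nu_+=0$.} Lemma \ref{dist} still applies, so after any word the conditional density of $x$ is bounded below by a fixed constant. One more block can lead to a winning orbit with $\chi_O<0$. There, by Lemma \ref{streak}, all later rounds are won with positive probability. So after any word, the probability of completing two more blocks is at most $1-c$. The number of blocks is almost surely finite, and the outcomes are eventually constant.

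If $\nu_->0$, Lemma \ref{streak} and absolute continuity of the law of $X_n$ exclude an infinite losing streak. If $\nu_-=0$, the argument above gives positive probability to each sign.
\end{proof}

We now compute $v$ and $D$ from periodic orbits. Let $\mathcal P_k$ be the set of words of $k$ blocks that end in their initial state. For $w\in\mathcal P_k$ the map $\hat\Psi_w$ is a strict contraction, so $\Psi_w$ has a unique fixed point $x_w$. It is a periodic point of the dynamics modulo $M$, with instability $\Lambda_w=1/\Psi_w'(x_w)$. Every cycle that contains both a win and a loss arises in this way. Give it the weight $t_w=\pi_w/\Lambda_w$.

\begin{theorem}\label{cyc}
If $\nu_\pm>1$, then
\begin{equation}\label{vcyc}
v=\frac{\sum_{w\in\mathcal P_k}t_w\sigma_w}{\sum_{w\in\mathcal P_k}t_wn_w}+O(\theta^k).
\end{equation}
If $\nu_\pm>2$, then also
\begin{equation}\label{Dcyc}
D=\frac{\sum_{w\in\mathcal P_k}t_w(\sigma_w-vn_w)^2}{2\sum_{w\in\mathcal P_k}t_wn_w}+O(\theta^k).
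\end{equation}
All the sums converge absolutely.
\end{theorem}

\begin{proof}
Let $k\ge4$ and $l=\lceil3k/4\rceil$. Fix a word $w$ of $l$ blocks, and consider its completions $ww'\in\mathcal P_k$. All the points $x_{ww'}$ lie in $\Psi_w[0,1]$. By Lemma \ref{dist}, evaluating $\Psi_{ww'}'$ at $x_0=\Psi_w(0)$ instead costs a factor $1+O(\theta^k)$.

Let $\rho_w$ equal $\pi_w\Psi_w'$ at the final state of $w$, and zero at the other states. Then $\|\rho_w\|\le C\int\rho_w$, and \eqref{gap} gives
\begin{equation}\label{marg}
\sum_{w'}t_{ww'}=(1+O(\theta^k))\,(\Lop^{k-l}\rho_w)(i_w,x_0)=(1+O(\theta^k))\,\mu(w),
\end{equation}
uniformly in $w$. Here $\mu(w)$ is the probability that the block sequence begins with $w$.

The weights on $\mathcal P_k$ are invariant under cyclic rotation of the blocks. Any two blocks of a cycle lie in a common window of $l$ consecutive blocks. So \eqref{marg} evaluates all sums that involve one or two blocks. The sums of $t_wn_w$ and $t_w\sigma_w$ are $k$ times the corresponding one-block averages, up to $O(k\theta^k)$. The sum of $t_w(\sigma_w-vn_w)^2$ is $k\Sigma^2+O(k^2\theta^k)$, since correlations decay exponentially by \eqref{mix}. Now use \eqref{vblock} and \eqref{Dblock}, increasing $\theta$ slightly.
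\end{proof}

\section{Parrondo transport from streak exponents}

Take $M=3$. Given $\A$ and a smooth increasing diffeomorphism $\phi$ of $[0,1]$, let $\Phi$ act as $\phi$ on the cells $j\equiv1\pmod3$ and as the identity on the others. Define
\begin{equation}\label{conj}
F_\B=\Phi\circ F_\A\circ\Phi^{-1}.
\end{equation}
Since $\Phi$ preserves every cell and fixes $X_0$, the two games played alone give exactly the same sequence of wins and losses. They also have the same cycle weights, and hence the same zeta function.

We begin with game $\A$ of \cite{ACC}.

\begin{theorem}\label{coin}
Fix $p\in(0,1)$, and let $\A$ be the linear game with winning probability $p$. For all small $\kappa>0$ there is a regular game $\B_\kappa$ of the form \eqref{conj} with the following properties.

(i) For each constant $\gamma\in(0,1)$ the mixture has normal transport, and its current satisfies $v<1$ and $v\to1$ as $\kappa\to0$.

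(ii) If $\kappa<p^3$, the pattern $\A\A\B_\kappa$ almost surely loses only finitely many rounds.
\end{theorem}

\begin{proof}
We work with the odds $y$. Put $q=1-p$ and $y_*=p/q$. The branches of $\A$ are
\[
g_+(y)=\frac y{p-qy}\quad(y<y_*),\qquad g_-(y)=qy-p\quad(y\ge y_*).
\]
Choose a smooth $\phi$ with $\phi(0)=0$ and
\[
\phi'=\kappa\ \text{ on }[0,y_*-\kappa^2],\qquad\phi'=1\ \text{ on }[y_*,\infty),\qquad0\le\frac{\phi''}{\phi'}\le\frac2{y_*-y}\ \text{ in between}.
\]
This is possible because the last bound is not integrable at $y_*$. For small $\kappa$, the point $y_1=\phi(y_*)$ lies in $[\kappa y_*,2\kappa y_*]$. The game $\B_\kappa$ is then as follows.
\[
\begin{array}{c|c|c|c}
\text{cell}&\text{cut}&\text{winning branch}&\text{losing branch}\\\hline
0&y_*&\phi\circ g_+&g_-\\
1&y_1&g_+\circ\phi^{-1}&q(y-y_1)\\
2&y_*&g_+&\phi\circ g_-
\end{array}
\]

Every branch is convex in $y$. For $g_+\circ\phi^{-1}$ this follows from $\phi''/\phi'\le2/(y_*-y)=g_+''/g_+'$. Each branch $g$ vanishes at the left end of its domain, and the winning ones are strictly convex near $0$. Hence $yg'(y)>g(y)$, which is the first condition in \eqref{reg}. Near the running orbits the branches are M\"obius maps with order $1$, so the game is regular. Its winning multipliers are $\kappa/p$, $1/(\kappa p)$ and $1/p$. Its losing multipliers all equal $1/q$.

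Under $\A\A\B_\kappa$, one winning running orbit always meets $\B_\kappa$ in cell $0$. It has $3\chi_O=\log(\kappa/p^3)$, which is negative for $\kappa<p^3$. Thus $\nu_+=0$ and $\nu_-=\infty$, and Theorem \ref{phase} gives (ii).

For constant $\gamma$, the two running orbits have $\chi=\log(1/p)$ and $\chi=\log(1/q)$. So $\nu_\pm=\infty$, transport is normal, and $v<1$. By \eqref{vblock} it remains to show that $\langle n^-\rangle$ stays bounded and $\langle n^+\rangle\to\infty$. In the rest of the proof, constants do not depend on $\kappa$.

The initial density of $y$ is nonincreasing. Inverse branches are concave in $y$, so this property persists after conditioning on any record of play. By \eqref{gap} it also holds for $h$, and hence under $\mu$.

\emph{Losing streaks.} Condition on a record ending with a win, played with branch $g$ and cut $y_c$. Let $y'$ be the resulting odds. Monotonicity of the density gives, for $t\ge y_*$,
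\begin{equation}\label{ratio}
\frac{\mu(y'>t\mid\text{record})}{\mu(y'>y_*\mid\text{record})}\le\frac{y_c-g^{-1}(t)}{y_c-g^{-1}(y_*)}\le Ct^{-1/2}.
\end{equation}
To check the last inequality, put $d(t)=y_*/(1+qt)$ and consider the three kinds of winning branch.
\begin{itemize}
\item For $g=g_+$, we have $y_c-g^{-1}(t)=d(t)$.
\item For $g=\phi\circ g_+$, it equals $d(\phi^{-1}(t))$, where $\phi^{-1}(t)\ge t$ and $\phi^{-1}(y_*)\le2y_*$.
\item For $g=g_+\circ\phi^{-1}$, it equals $\int_{y_*-d}^{y_*}\phi'$. This lies between $\kappa d$ and $\kappa d+\min(d,\kappa^2)\le\kappa(d+\sqrt d)$.
\end{itemize}

The event $y'>y_*$ forces a loss in the next round. Sum \eqref{ratio} over the possible records of a block up to its last win. It follows that the odds at the start of a losing streak exceed $t$ with probability at most $Ct^{-1/2}$. Each loss multiplies $y$ by at most $q$, and once $y<y_*$ at most one further loss occurs in the streak. The streak therefore has length at most $C(1+\log^+y')$. It is distributed as $n^-$, so $\langle n^-\rangle\le C$.

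\emph{Winning streaks.} Consider the first win of a block. Given the preceding record, the game used and this win, the ratio $y/y_c$ is at most $\varepsilon$ with probability at least $\varepsilon$. Each winning branch satisfies $g(\varepsilon y_c)\le C\varepsilon$ for $\varepsilon\le1/4$, because $\kappa y\le\phi(y)\le y$ and $y_1\le2\kappa y_*$.

Fix a small $\varepsilon$. Suppose that $\A$ is next played until cell $0$ is reached, followed by $\B_\kappa,\A,\A$. All these rounds are won. So with probability at least $c>0$, the streak reaches cell $0$ with $y\le C\kappa$.

While $y$ stays small, each further lap of three wins multiplies it by at most $(2/p)^3\kappa^\xi$, where
\[
\xi=\mathbf 1\{\B_\kappa\text{ is played in cell }0\}-\mathbf 1\{\B_\kappa\text{ is played in cell }1\}.
\]
The variables $\xi_1,\xi_2,\dots$ for successive laps are independent, identically distributed, symmetric and not constant. Fix $N$, and suppose that their first $N$ partial sums are nonnegative. By induction, $y\le C_N\kappa$ throughout these laps, and $y\le C_N\kappa^2$ whenever $\B_\kappa$ is played in cell $1$. For small $\kappa$, all $N$ laps are therefore won. Hence
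\[
\liminf_{\kappa\to0}\,\langle n^+\rangle\ge c\sum_{N\ge1}\Pb(\xi_1+\dots+\xi_j\ge0\text{ for all }j\le N)=\infty ,
\]
since a symmetric random walk has infinite mean hitting time of $-1$.
\end{proof}

This example also shows why Theorem \ref{cyc} omits the running orbits. The direct extension of the zeta function of \cite{ACC} is $\prod(1-t_wz^{n_w}e^{\beta\sigma_w})$, taken over all prime cycles. At $\beta=0$ the cycles that always win contribute the factor
\[
1-z^3p^3\bigl(\gamma+(1-\gamma)/\kappa\bigr)\bigl(\gamma+(1-\gamma)\kappa\bigr).
\]
For small $\kappa$ this vanishes inside the unit disc. The other cycles give a convergent nonzero product there, by \eqref{marg}. But $\E e^{\beta(X_n-X_0)}=1$ at $\beta=0$. So the smallest zero no longer gives the growth rate of the generating function, even though both games are hyperbolic.

With sticking, the value $v=1$ is attained by random mixtures.

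\begin{theorem}\label{total}
Let $\A$ be a regular game whose three winning multipliers have product $1$, and suppose that $\nu_-(\A)>1/2$. There are regular games $\B$ of the form \eqref{conj}, with $\phi$ arbitrarily $C^\infty$-close to the identity, such that for every constant $\gamma\in(0,1)$, almost surely
\[
X_n/n\to1,\qquad\frac{\log L_n}{\log n}\to\frac1{2\min(1,\nu_-(\A))}.
\]
\end{theorem}

\begin{proof}
Let $f$ be the winning branch of $\A$ in cell $1$. Take a small smooth function $\varrho\ge0$, not identically zero, compactly supported in the domain of $\hat f$, and satisfying $1+\varrho<\hat f'$. Put
\[
\hat\phi(u)=u-\int_u^\infty\varrho,\qquad\kappa=\exp\Bigl(-\int\varrho\Bigr)<1 .
\]
The branches entering cell $1$ are composed with $\hat\phi$, whose slope is at least $1$. The winning branch leaving cell $1$ has slope $\hat f'/(1+\varrho)>1$, and the losing branch leaving it is unchanged. Near $\pm\infty$ the map $\hat\phi$ is a translation. So $\B$ is regular.

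The losing branches are unchanged near $x=1$, so the mixture has $\nu_-=\nu_-(\A)$. The winning multipliers change from $(a_0,a_1,a_2)$ to $(\kappa a_0,a_1/\kappa,a_2)$. The winning orbit of the mixture therefore has $\chi=0$ and $V>0$, so $\nu_+=1/2$. Apply Theorem \ref{phase}(ii).
\end{proof}

For an explicit example, take in every cell the cut $1/2$ and the branches
\[
f^+(x)=x+2x^2,\qquad f^-(x)=x-2^{3/2}(1-x)^{5/2}.
\]
Here $\nu_+(\A)=1$ and $\nu_-(\A)=2/3$. Played alone, $\A$ and $\B$ each \emph{win} only $n^{2/3+o(1)}$ of the first $n$ rounds. Every random mixture of them \emph{loses} only $n^{3/4+o(1)}$.

Finally we characterize this behaviour for any modulus. Call a running orbit \emph{matched} if $\A$ and $\B$ have the same multiplier along it in every cell. Let $\alpha^g_+$ and $\alpha^g_-$ be the smallest orders of the winning and of the losing branches of game $g$.

\begin{corollary}\label{crit}
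Fix a constant $\gamma\in(0,1)$. Both games have almost sure current $-1$ and their mixture has almost sure current $+1$ if and only if all of the following hold.

(a) For each game, the product of the multipliers along each running orbit is $1$.

(b) For each game, $\alpha_-^g\ge1$ and $\alpha_-^g>\alpha_+^g$.

(c) Either only the losing orbit is matched and $\min_g\alpha^g_-<2$, or only the winning orbit is matched and $\min_g\alpha^g_+>2$.
\end{corollary}

\begin{proof}
Write $\chi_\pm$ for the value of $\chi_O$ on the two running orbits. By \eqref{iff} and its reflection, current $-1$ forces $\chi_-\le0\le\chi_+$, and current $+1$ forces the opposite inequalities. Since $\chi_\pm$ are affine in $\gamma$, they must all vanish. This is (a).

Given (a), we have $\nu_\pm(g)=1/\alpha^g_\pm$, so (b) says exactly that both games have current $-1$. In the mixture, a matched orbit has exponent $1/\min_g\alpha_\pm^g$ and an unmatched one has exponent $1/2$. If both are matched, (b) gives $\nu_-<\nu_+$. If neither is, $\nu_+=\nu_-$. In the two remaining cases, \eqref{iff} is condition (c).
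\end{proof}

In particular, total reversal is impossible in our class if all multipliers are at least $1$, since (a) then makes both orbits matched.

\section{Conclusions}

For regular nonlinear Parrondo maps, two streak exponents determine the transport regime, and the cycles that contain both wins and losses determine $v$ and $D$. A change of coordinates in one cell has no effect on a game played alone, yet it can drive a random or periodic combination to the largest possible current. The zeta functions of the separate games therefore do not determine transport in their mixture.

Our almost sure statements hold for almost every fixed sequence of games, by Fubini's theorem. The limit laws average over that sequence. Limit laws for a fixed random sequence, and the extension to branches with critical points such as those of \cite{Rev}, are not addressed here.

\end{document}
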